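# The specific heat to relative accuracy and real-time n-point correlation functions within the loop algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the specific heat of unfrustrated XXZ and Heisenberg magnets can be evaluated to a prescribed *relative* accuracy at polynomial cost in the low-temperature regime where it is exponentially small. The same method yields all excitation energies up to a fixed multiple of the gap $\Delta$. In this energy window it also yields off-diagonal $n$-point functions at real times and frequencies, without analytic continuation. The method rests on a bound valid on any graph: a model with total coupling $W$ has at most $(26W/\Delta)^{8E/\Delta}$ levels with excitation energy up to $E$. For gapped lattice models we obtain a fully polynomial randomized approximation scheme for the specific heat at every temperature.

## I. Introduction

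Monte Carlo simulation with loop updates [1] is the standard numerical tool for unfrustrated quantum magnets. Brower, Chandrasekharan and Wiese [2] showed that the loops also carry off-diagonal information. Alvarez and Gros [3] gave rules for general $n$-point functions and applied them to the specific heat $c_V$ of chains and ladders. Zhao [4] has recently developed these rules into loop-trace estimators for arbitrary local operators at arbitrary imaginary times.

All these estimators control an absolute error. The specific heat is a difference of two large numbers, and its error bar grows on cooling [3], while below the gap the signal falls like $e^{-\beta\Delta}$. A fixed relative accuracy then takes a number of samples exponential in $\beta\Delta$. The estimators are also confined to imaginary time. Excited levels can be extracted from matrices of correlation functions [5,6], but a level is found only if the trial states happen to overlap with it.

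On the rigorous side, the Lee–Yang theorem gives a gap in a symmetry-breaking field and a polynomial-time quantum algorithm for the ground-state energy [7]. Classical algorithms in such a field are given in Ref. [8]. The counting algorithm of Chen and Liu [9] makes sign-free traces of the XXZ model computable in polynomial time, as we recall in Sec. IV. A relative error on the partition function, however, gives only an absolute error on $c_V$.

Our aim is to remove the exponential cost. We prove three results for models with a nondegenerate ground state.

1. The number of levels below $E$ is at most $(26W/\Delta)^{8E/\Delta}$ (Theorem 1). For gapped lattice models this is the polynomial density of states which, following Hastings [10], is assumed in work on tensor networks [11].
2. All levels up to a fixed multiple of $\Delta$, and real-time $n$-point functions in this window, can be computed at polynomial cost (Theorem 2).
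3. The specific heat can be computed to relative accuracy at polynomial cost for $T\le\Delta/[24\ln(26W/\Delta)]$. For gapped lattice models this holds at every temperature (Theorem 3).

The strategy resembles Karger's algorithm for network reliability [12]. A quantity which is not too small is sampled directly. Otherwise it is dominated by polynomially many terms, and these are found one by one.

## II. The loop algorithm

We consider $N$ spins $1/2$ on an arbitrary graph,

$$
H=\sum_{b=\langle ij\rangle}\Big[-\frac{J_b^{XY}}{2}\big(S_i^+S_j^-+S_i^-S_j^+\big)+J_b^ZS_i^zS_j^z\Big]-\sum_i h_iS_i^z,\qquad |J_b^Z|\le J_b^{XY}.\tag{1}
$$

After a sublattice rotation, the Heisenberg antiferromagnet on a bipartite graph is the case $J_b^Z=J_b^{XY}$. The total coupling $W=\sum_bJ_b^{XY}+\sum_i|h_i|$ bounds the width of the spectrum.

We assume throughout that the ground state $|0\rangle$ is nondegenerate. This holds, for example, for the zero-field antiferromagnet on any connected bipartite graph with equal sublattices [13]. The excitation energies, with multiplicity, are $0=E_0<E_1=\Delta\le E_2\le\dots$. The Gibbs state $\rho=\rho_\beta$ has eigenvalues $p_k\propto e^{-\beta E_k}$, and $c_V=\beta^2\,\mathrm{Var}(H)/N$. We put

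$$
R=\frac{26W}{\Delta},\qquad \beta_0=\frac{8\ln R}{\Delta},\qquad X_i=S_i^++S_i^-,\qquad P_i=\tfrac12+S_i^z .
$$

The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

As in Ref. [3], the diagonal breakup $M^{(2)}$ exchanges two spins, and the horizontal breakup is $M^{(3)}=(|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle)(\langle\uparrow\downarrow\!|+\langle\downarrow\uparrow\!|)$. Up to a constant, $-H$ equals

$$
D=\sum_b\Big[\frac{J_b^{XY}-J_b^Z}{4}M_b^{(2)}+\frac{J_b^{XY}+J_b^Z}{4}M_b^{(3)}\Big]+\sum_ih_iS_i^z .
$$

The individual terms $D_\nu$ of this sum obey $\sum_\nu\|D_\nu\|\le W$. For an imaginary time $\tau$ and $N_T\ge\tau W+(\tau W)^2$ we define

$$
K=\Big[\prod_\nu\Big(1+\frac{\tau D_\nu}{2N_T}\Big)\Big]^{N_T}.
$$

One step equals $e^{\tau D/2N_T}(1+Q)$ with $\|Q\|=O(\tau^2W^2/N_T^2)$. Expanding in $Q$ and applying Hölder's inequality to each term gives $\|K-e^{\tau D/2}\|_2\le[(1+\|Q\|)^{N_T}-1]\,\|e^{\tau D/2}\|_2$. Therefore

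$$
\Big\|\frac{KK^T}{\mathrm{Tr}\,KK^T}-\rho_\tau\Big\|_1=O\Big(\frac{\tau^2W^2}{N_T}\Big).\tag{2}
$$

A *string* is a tensor product of the one-site matrices $1$, $P_i$, $1-P_i$, $S_i^\pm$, on any number of sites. For two strings $B$ and $O$, choosing one breakup in each plaquette gives

$$
\mathcal A(B,O)=\mathrm{Tr}\,[BK^TOK]=\sum_{\{l\}}w(\{l\})\prod_{l}\mathrm{Tr}_l\prod_\mu\sigma_\mu .\tag{3}
$$

Here $w\ge0$ is the product of the breakup weights. The $\sigma_\mu$ are the $2\times2$ matrices met along the loop $l$: a Pauli matrix $\sigma^x$ at each horizontal turn, the field factors, and the factors of $B$ and $O$, transposed on downward segments [2–4]. Equation (3) holds for arbitrary one-site factors in $B$ and $O$. If their entries are nonnegative and the sum is nonzero, its terms define a probability distribution, which we call a loop ensemble.

We measure *cost* in two ways. The first, customary for estimators, counts independent configurations drawn from loop ensembles and the arithmetic performed on them. The second is the total running time of a classical randomized algorithm with rational input, with no assumption on autocorrelation times. All our bounds hold in both senses. The second uses Ref. [9] in place of loop updates and includes a polynomial dependence on the input length.

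We need one further property of the breakups. It is a form of the quantum Lee–Yang theorem [14], and we include the short proof.

**Lemma 1.** Let $F(u)$ be the trace of a product of operators $e^{-tH}$ with $t\ge0$, projectors $P_j$, and four factors $1+uB$, where each $B$ is one of $S_i^+$, $S_i^-$, $X_i$. Then $F=c_0+c_1u^2+c_2u^4$ with $c_k\ge0$, and

$$
2\sqrt{c_0c_2}\le c_1 .\tag{4}
$$

*Proof.* To a tensor $\psi$ with binary legs ($\downarrow\,=0$, $\uparrow\,=1$) we assign the polynomial $\sum_s\psi_s\prod_kz_k^{s_k}$. Call $\psi$ Lee–Yang if it is zero or if this polynomial has no zero with all $\mathrm{Re}\,z_k>0$. The property is preserved by tensor products and, by Hurwitz's theorem, by limits.

It is also preserved by contracting two legs. Write the polynomial as $a+bz+cz'+dzz'$, with the other variables fixed in the half-plane. Put $z=z'=(1-\zeta)/(1+\zeta)$ and multiply by $(1+\zeta)^2$. The resulting quadratic has no zero for $|\zeta|<1$. Its constant coefficient $\alpha=a+b+c+d$ and its leading coefficient $\alpha'=a-b-c+d$ therefore satisfy $\alpha\ne0$ and $|\alpha'|\le|\alpha|$. So $\alpha+t\alpha'\neq0$ for $0\le t<1$. Its limit as $t\to1$ is $2(a+d)$, twice the contraction.

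We now check the local tensors. Positive diagonal matrices, $P_j$, $1-P_j$ and $S^\pm$ have polynomials $a+dzz'$ or monomials, and are Lee–Yang. With $u$ as a third leg, $1+uS^+$ gives $z(1/z+z'+u)$, and similarly for $S^-$. The factor $1+uX$ gives

$$
\tfrac12\big[(1+z)(1+z')(1+u)+(1-z)(1-z')(1-u)\big].
$$

Neither expression vanishes in the half-plane.

For $t\ge0$ the polynomials of $1+tM^{(2)}$ and $1+tM^{(3)}$ are both $z_1'z_2'$ times

$$
(a_1+b_1)(a_2+b_2)+t\,(a_1+b_2)(a_2+b_1).
$$

Here $(a_1,a_2,b_1,b_2)$ is $(z_1,z_2,1/z_1',1/z_2')$ in the first case and $(z_1,1/z_2',1/z_1',z_2)$ in the second. Division by $(a_1+b_2)(a_2+b_2)$ leaves $\phi(a_1)+t\phi(a_2)$, where $\phi(a)=(a+b_1)/(a+b_2)$. The map $\phi$ sends the right half-plane to a disk or a point not containing $0$. By convexity the sum is nonzero. Hence $K$, and in the limit $e^{-tH}$, is Lee–Yang.

It follows that the trace, with the four $u$-legs left open, is Lee–Yang. Its coefficients are nonnegative, and the odd ones vanish because $H$ conserves the total $S^z$. If (4) failed, $F$ would be nonzero and would have a root with non-real $u^2$. It would then have a root with $\mathrm{Re}\,u>0$, which is impossible. ∎

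## III. Correlation functions and the number of low-lying levels

A gap alone does not prevent a very large number of excited states from outweighing the ground state. For the models (1) this cannot happen.

**Theorem 1.** For $\beta\ge\beta_0$ the excited states have total weight $q=1-p_0<1/36$. Consequently

$$
\#\{k\ge1:E_k\le E\}\le\frac{R^{8E/\Delta}}{35},\qquad \sum_{k\ge1}e^{-\beta E_k}\le\frac{R^8}{35}\,e^{-\beta\Delta}\quad(\beta\ge\beta_0).\tag{5}
$$

The form of the bound cannot be improved apart from the constants: $N/2$ decoupled Heisenberg dimers have $3^k\binom{N/2}{k}$ levels at $E=k\Delta$.

The proof uses the two-point function

$$
C_i(s)=\mathrm{Tr}\,\rho^{1-s}X_i\,\rho^sX_i ,\qquad \gamma=\max_iC_i(1/2).
$$

We apply (4) twice. Two close pairs of insertions show that $\gamma$ controls the energy fluctuations. Four equally spaced insertions show that excited states of small total weight cannot make $\gamma$ large. Inequality (4) plays the role here that Newman's bound on fourth moments [15] plays for classical ferromagnets.

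**Lemma 2.** At every temperature, $\mathrm{Var}(H)\le9W^2\gamma$.

*Proof.* On real matrices define the scalar product $(A,B)=\mathrm{Tr}\,\rho^{1/2}A^T\rho^{1/2}B$, with norm $|A|$. Then $|1|=1$, $|A^T|=|A|$, and $|A|\le\|A\|$ by Hölder's inequality. Since $\rho^{1/2}$ has nonnegative entries, $0\le A\le B$ entrywise implies $|A|\le|B|$. Operators which change the total $S^z$ by different amounts are orthogonal. In particular $2|S_i^\pm|^2=|X_i|^2\le\gamma$.

Let $d(A)$ be the distance from $A$ to the multiples of $1$. This is a seminorm. Because $H$ commutes with $\rho$, we have $d(H)^2=\mathrm{Var}(H)$.

Take $A_0=1$ or $A_0=P_j$, and write

$$
A(u)=A_0(1+uS_i^+)(1+uS_k^-)=A_0+uA_1+u^2A_2 .
$$

Lemma 1 applies to $\mathrm{Tr}\,\rho^{1/2}A(u)^T\rho^{1/2}A(u)$ and gives

$$
2|A_0||A_2|\le2(A_0,A_2)+|A_1|^2 .
$$

By the properties above, $|A_1|^2\le|S_i^++S_k^-|^2\le\gamma$.

We use the three cases $(A_0,A_2)=(1,P_i)$, $(1,S_i^+S_k^-)$ and $(P_j,P_jP_i)$. In each of them $t=|A_2|/|A_0|\le1$, so

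$$
|A_2-tA_0|^2=2t\big[|A_0||A_2|-(A_0,A_2)\big]\le\gamma .
$$

The first two cases give $d(S_i^z)\le\sqrt\gamma$ and $d(S_i^+S_k^-)\le\sqrt\gamma$. In the third we write

$$
S_i^zS_j^z=(P_jP_i-tP_j)+(t-\tfrac12)P_j-\tfrac12P_i+\tfrac14 ,
$$

which gives $d(S_i^zS_j^z)\le2\sqrt\gamma$. Summing over the terms of (1) yields $d(H)\le3W\sqrt\gamma$. ∎

**Lemma 3.** If $q\le1/36$, then $\gamma\le2p_0e^{-\beta\Delta/4}$.

*Proof.* Fix $i$, write $C=C_i$, and put $A=\rho^{1/8}X_i\rho^{1/8}$. The spectral representation shows that $C(s)$ is convex and symmetric about $s=1/2$. Hence $C(1/2)\le C(1/4)$. Lemma 1 applies to

$$
\mathrm{Tr}\big[\rho^{1/4}(1+uX_i)\big]^4=1+\big[4C(1/4)+2C(1/2)\big]u^2+u^4\,\mathrm{Tr}A^4
$$

and gives $\sqrt{\mathrm{Tr}A^4}\le3C(1/4)$.

On the other hand, in the energy basis,

$$
C(1/4)=\mathrm{Tr}\,\rho^{1/2}A^2=\sum_k\sqrt{p_k}\,(A^2)_{kk}.
$$

The ground state has a definite total $S^z$, so $\langle0|X_i|0\rangle=0$. The term $k=0$ is therefore

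$$
p_0^{3/4}\sum_{l\ge1}p_l^{1/4}\,|\langle l|X_i|0\rangle|^2\le p_0e^{-\beta\Delta/4}.
$$

By the Cauchy–Schwarz inequality, the other terms add up to at most

$$
\sqrt q\,\sqrt{\mathrm{Tr}A^4}\le3\sqrt q\,C(1/4)\le\tfrac12C(1/4).
$$

Thus $C(1/4)\le2p_0e^{-\beta\Delta/4}$. ∎

*Proof of Theorem 1.* We have

$$
\mathrm{Var}(H)=\tfrac12\sum_{k,l}p_kp_l(E_k-E_l)^2\ge p_0\,q\,\Delta^2 .
$$

If $\beta\ge\beta_0$ and $q\le1/36$, the two lemmas give

$$
q\le18\,(W/\Delta)^2e^{-\beta\Delta/4}\le\frac{18}{676}<\frac1{36}.
$$

So $q$ never takes the value $1/36$ on $[\beta_0,\infty)$. It is continuous and tends to zero as $\beta\to\infty$, hence it stays below $1/36$. In particular $\sum_{k\ge1}e^{-\beta_0E_k}<1/35$, which implies both bounds in (5). ∎

## IV. General case: n-point correlation functions at real times

Theorem 1 says that the ground state already dominates at a temperature where the first excited level still has inverse polynomial weight. At that temperature the low-lying part of $\rho$ can be reconstructed from polynomially many random vectors.

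For a spin configuration $x$ let

$$
|u_x\rangle=\frac{K|x\rangle}{\|K|x\rangle\|},\qquad \pi_x=\frac{\|K|x\rangle\|^2}{\mathrm{Tr}\,KK^T}.
$$

These are White's typical thermal states [16], and $\sum_x\pi_x|u_x\rangle\langle u_x|=KK^T/\mathrm{Tr}\,KK^T$. The vectors are never stored. We need only the matrix elements

$$
\langle u_x|O|u_y\rangle=\frac{\mathcal A(|y\rangle\langle x|,O)}{\sqrt{\mathcal A(|x\rangle\langle x|,1)\,\mathcal A(|y\rangle\langle y|,1)}} .\tag{6}
$$

Since $|y\rangle\langle x|$ is a string, each amplitude here is an off-diagonal correlation function of the type (3).

**Lemma 4.** One can sample $x$ from $\pi$ up to total variation $\zeta$. For any $x$, $y$ and any string $O$, one can estimate (6) to within $\delta$ with failure probability $\zeta$. The cost is polynomial in $N$, $N_T$, $1/\delta$ and $1/\zeta$.

*Proof for the number of loop configurations.* The distribution $\pi$ is that of the spins on one time slice in the ordinary ensemble $B=O=1$.

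For the amplitudes we use a telescoping product [17]. Replace every zero entry of the $2N$ one-site factors of $B$ and $O$ by $s\in(0,1]$, and call the amplitude $\mathcal A_s$. The value $\mathcal A_1$ does not depend on $B$ or $O$.

Each term of (3) is a polynomial in $s$ of degree at most $2N$ with nonnegative coefficients. Passing to $s'=s(1-1/4N)$ therefore multiplies it by a number in $[1/2,1]$. This number is a ratio of loop traces, and its mean in the ensemble at $s$ is $\mathcal A_{s'}/\mathcal A_s$. By Hoeffding's inequality, $L=O(N\ln(1/s))$ such steps determine $\mathcal A_s/\mathcal A_1$ to relative error $\delta$ from $O(L^3\delta^{-2}\ln(L/\zeta))$ configurations.

It remains to bound the bias. We have

$$
0\le\mathcal A_s-\mathcal A_0\le s\mathcal A_1\le s\,4^Ne^{\tau W},\qquad \|K|x\rangle\|^2\ge e^{-2\tau W}.
$$

The quantity (6) lies in $[0,1]$. Taking $s\le\delta\,4^{-N}e^{-3\tau W}$ thus gives it to within $O(\delta)$, with $L$ polynomial.

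*Proof for the running time.* Chen and Liu [9] give a fully polynomial randomized approximation scheme for the subset convolution $\sum_Sf(S)g(S^c)$ of two nonnegative set functions whose generating polynomials are homogeneous and log-concave on the positive orthant. We need it only when both polynomials are products of explicit rational factors of degree at most two in disjoint variables. This is the only use of Ref. [9].

View (3) as a network of local tensors, and insert an identity tensor on every wire. Say that a tensor *selects* its outgoing legs with spin $\uparrow$ and its incoming legs with spin $\downarrow$. Every edge is then selected by exactly one of its two ends. Hence $\mathcal A=\sum_Sf(S)g(S^c)$, where $f$ collects the original tensors and $g$ the inserted identities.

The polynomial of each tensor arises from the one in Lemma 1 by inverting the incoming variables and clearing denominators. It is therefore zero-free in the right half-plane. It is homogeneous because the tensor changes $S^z$ by a fixed amount. Such polynomials are log-concave, and their supports are matroids [18], so a vanishing amplitude can be recognized by matroid intersection.

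All amplitudes can thus be estimated to relative accuracy in polynomial time. Amplitudes with projectors in $B$ give the conditional probabilities needed to draw $x$ spin by spin. ∎

We now draw $x_1,\dots,x_m$ independently and let $U$ be the matrix with columns $|u_{x_a}\rangle/\sqrt m$. The matrix $UU^T$ is an average of $m$ independent rank-one projectors, so

$$
\mathbb E\,\Big\|UU^T-\frac{KK^T}{\mathrm{Tr}\,KK^T}\Big\|_2^2\le\frac1m .
$$

Its nonzero eigenvalues are those of the $m\times m$ overlap matrix $G=U^TU$. This is the familiar approximation of the spectrum of a kernel by that of a sampled matrix [19].

Lemma 4 supplies a symmetric estimate $\hat G$ of $G$ and estimates $\hat O$ of $U^TOU$. Let $\lambda_k$ and $\hat\lambda_k$ be the eigenvalues of $\rho_\tau$ and $\hat G$ in decreasing order, continued by zeros. Take $m=O(\delta^{-2}\zeta^{-1})$ and $N_T$ large enough in (2). Markov's and Weyl's inequalities then give, with probability $1-\zeta$,

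$$
\|UU^T-\rho_\tau\|_2,\quad\|\hat G-G\|_2,\quad\|\hat O-U^TOU\|_2,\quad\max_k|\hat\lambda_k-\lambda_k|\ \le\ \delta .\tag{7}
$$

We call this a *run of accuracy* $\delta$. Its cost is polynomial in $N$, $\tau W$, $1/\delta$ and $1/\zeta$. We allow the $j$-th run to fail with probability $1/(10j^2)$, so that all runs succeed with probability above $3/4$.

The gap need not be known in advance. We try $\tau=1/W,2/W,\dots$ with $\delta=0.01$ and stop as soon as $\hat\lambda_0\ge0.95$. By Theorem 1 this happens at some $\tau\le\beta_0+1/W$. Keeping this $\tau$, we halve $\delta$ until $\hat\lambda_1\ge3\delta$, and we set $\theta=\hat\lambda_1-\delta$. Then $\lambda_1/2\le\theta\le\lambda_1$. Using $\lambda_1=\lambda_0e^{-\tau\Delta}$ and $\Delta\le W$, we obtain

$$
\lambda_0\ge0.94,\qquad\tau\Delta\ge1,\qquad2\tau\le3\beta_0,\qquad\frac{R^{-8}}{6}\le\theta\le\lambda_1 .\tag{8}
$$

This preparation has a cost polynomial in $N$ and $R$. The lower bound on $\theta$ is the essential consequence of Theorem 1.

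**Theorem 2.** Fix $\kappa\ge1$. The following can be computed with probability at least $3/4$, at a cost polynomial in $N$, $W/\Delta$ and $1/\eta$, with a degree depending only on $\kappa$.

(a) Estimates $\hat E_k$ with $|\min(\hat E_k,\kappa\Delta)-\min(E_k,\kappa\Delta)|\le\eta\Delta$ for all $k$. In particular, no level in the window is missed or invented.

(b) An estimate, to within $\eta$, of

$$
\Gamma=\langle0|O_1f_1(\bar H)O_2\cdots f_{n-1}(\bar H)O_n|0\rangle ,
$$

where $\bar H$ is $H$ minus its ground-state energy. Each $O_j$ has norm at most one and is a combination of polynomially many strings with polynomially bounded coefficients. Each $f_j:\mathbb R\to\mathbb C$ is efficiently computable, is bounded by one, has Lipschitz constant at most $\ell/\Delta$, and vanishes for $E\ge\kappa\Delta$. Here $\ell\ge1$, and the cost is also polynomial in $n$ and $\ell$.

Taking $f_j(E)=e^{-iEt_j}$ times a cutoff gives real-time functions for polynomially long times. Taking narrow peaks gives the dynamical structure factor and its multi-frequency analogues with inverse polynomial resolution.

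*Proof.* (a) Put $\hat E_k=\tau^{-1}\ln(\hat\lambda_0/\hat\lambda_k)$, or $\infty$ if $\hat\lambda_k\le0$. We have

$$
\min(E_k,\kappa\Delta)=\tau^{-1}\ln\frac{\lambda_0}{\max(\lambda_k,\lambda_0e^{-\kappa\tau\Delta})},
$$

and likewise for the estimates. The denominator is at least $\lambda_0^{1-\kappa}\lambda_1^\kappa\ge\theta^\kappa$. Since $1/\tau\le\Delta$, a run with $\delta$ a small multiple of $\eta\theta^\kappa$ suffices.

(b) For $j\ge1$ let $\varphi_j(x)=f_j(\tau^{-1}\ln(\hat\lambda_0/x))$ for $x>0$, and $\varphi_j(x)=0$ otherwise. Then $\|\varphi_j(\rho_\tau)-f_j(\bar H)\|=O(\ell\delta)$. Each $\varphi_j$ vanishes for $x\le\xi:=\theta^\kappa/2$ and has Lipschitz constant at most $\ell/\xi$.

Let $\varphi_0$ be $0$ below $1/3$, $1$ above $2/3$, and linear in between. For small $\delta$ it turns each of $\rho_\tau$, $UU^T$, $G$ and $\hat G$ into a rank-one projector, and $\varphi_0(\rho_\tau)=|0\rangle\langle0|$.

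For Hermitian $A$ and $B$, expansion in the two eigenbases gives $\|\varphi(A)-\varphi(B)\|_2\le\mathrm{Lip}(\varphi)\|A-B\|_2$. We replace the factors of $\Gamma$ one at a time. One factor has rank one and the others are contractions, so

$$
\Gamma=\mathrm{Tr}\prod_{j=1}^{n}\varphi_{j-1}(UU^T)\,O_j+O(n\ell\delta/\xi).
$$

Now let $g(x)=\max(x,\xi)^{-1/2}$ and $Y=Ug(G)$. The singular value decomposition of $U$ shows that $\|Y\|\le1$ and $\varphi_j(UU^T)=Y\varphi_j(G)Y^T$. The trace therefore equals $\mathrm{Tr}\prod_j\varphi_{j-1}(G)\,Y^TO_jY$, which involves only $m\times m$ contractions. Our estimator is

$$
\hat\Gamma=\mathrm{Tr}\prod_{j=1}^{n}\varphi_{j-1}(\hat G)\,g(\hat G)\,\hat O_j\,g(\hat G).\tag{9}
$$

By (7), $g(\hat G)\hat O_jg(\hat G)$ differs from $Y^TO_jY$ by $O(\delta/\xi^2)$. Hence $|\hat\Gamma-\Gamma|=O(n\ell\delta/\xi^2)$ whenever this quantity is small. By (8), an inverse polynomial $\delta$ suffices. ∎

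## V. Results for the specific heat

For $\beta\ge\beta_0$, Theorem 1 gives

$$
0.9\,\Delta^2e^{-\beta\Delta}\le\mathrm{Var}(H)\le\frac{W^2R^8}{35}\,e^{-\beta\Delta}.
$$

The signal is thus exponentially small at low temperature. We avoid sampling it by evaluating $c_V$ from the levels found at the higher temperature $1/\tau$.

**Theorem 3.** With probability at least $3/4$, one can compute $\hat c_V$ with $|\hat c_V-c_V|\le\varepsilon\,c_V$ in each of the following cases.

(a) For any model (1) with a nondegenerate ground state and any $\beta\ge3\beta_0$. The cost is polynomial in $N$, $\beta W$ and $1/\varepsilon$, with a degree independent of the model.

(b) For every $\beta>0$, in any family of zero-field models with coordination number at most $z$, couplings $1\le J_b^{XY}\le J$, and gap bounded below by a constant. The cost is polynomial in $N$, $\beta$ and $1/\varepsilon$, with a degree depending on these three constants.

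*Proof of (a).* We treat all $\beta\ge2\tau$, which by (8) includes $\beta\ge3\beta_0$. Put $r=\beta/\tau\ge2$ and $y_k=\lambda_k/\lambda_0=e^{-\tau E_k}$. Define

$$
\Sigma_j=\sum_{k\ge1}E_k^{\,j}\,y_k^{\,r}\quad(j=0,1,2),\qquad
\mathrm{Var}(H)=\frac{\Sigma_2}{1+\Sigma_0}-\Big(\frac{\Sigma_1}{1+\Sigma_0}\Big)^2 .\tag{10}
$$

We have $\Sigma_1^2\le\Sigma_0\Sigma_2$ and $\Sigma_0\le\sum_{k\ge1}y_k<0.07$. The second term of $\mathrm{Var}(H)$ is therefore less than $0.07$ times the first. It suffices to find each $\Sigma_j$ to relative error $O(\varepsilon)$, where we may take $\varepsilon$ small.

Make one run with

$$
\xi=\frac{\varepsilon\,\theta^2}{(\tau W)^2},\qquad\delta=\frac{\varepsilon\,\xi}{r}.
$$

Evaluate (10) with the estimated eigenvalues, keeping only the $k\ge1$ with $\hat\lambda_k\ge\xi$.

For a kept level $\lambda_k\ge\xi/2$, so $\ln y_k$ has error $O(\varepsilon/r)$. Hence $y_k^r$ has relative error $O(\varepsilon)$. The same is true of $E_k$, because $\tau E_k\ge1$.

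For an omitted level $y_k\le2\xi\le2\varepsilon y_1^2/(\tau W)^2$. We use $E_k\le W\le(\tau W)\Delta$, $\sum_{k\ge1}y_k\le1$, $r-1\ge1$ and $2r-2\ge r$. The omitted levels together contribute at most

$$
W^j\Big(\frac{2\varepsilon y_1^2}{(\tau W)^2}\Big)^{r-1}\le2\varepsilon\,\Delta^jy_1^{\,r}\le2\varepsilon\,\Sigma_j .
$$

Finally $r\le\beta W$, $\tau W\le\beta W$ and $R\le26\beta W$. By (8), $1/\delta$ is polynomial in $\beta W$ and $1/\varepsilon$. ∎

*Proof of (b).* Here $W$ and $R$ are $O(N)$, and only $\beta<2\tau\le3\beta_0=O(\ln N)$ remains. Both $H$ and $H^2$ are combinations of polynomially many strings. Averaging $\langle u_x|O|u_x\rangle$, with $\beta$ in place of $\tau$, gives $\mathrm{Var}(H)$ to any inverse polynomial absolute error. So we need only an inverse polynomial lower bound on $\mathrm{Var}(H)$. Below, $c$ and $C$ denote positive constants depending on $z$ and $J$.

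If $\beta\le1/W$, then $p_k\ge2^{-N}/e$. The variance is then at least $1/e$ times its value at $\beta=0$, which is at least $1/8$. Now let $\beta\ge1/W$.

We first bound the energy. No site is isolated, since $\Delta>0$, so there is a set $\mathcal M$ of at least $N/4z$ disjoint bonds. Insert the trial state $2^{-N}\prod_{\langle ij\rangle\in\mathcal M}[1+\tanh(\beta/4)X_iX_j]$ into the Gibbs variational principle. This gives

$$
\ln Z\ge N\ln2+|\mathcal M|\ln\cosh(\beta/4).
$$

Also $\ln Z\le N\ln2-\beta\langle H\rangle$. Hence $-\langle H\rangle/N\ge c\beta/(1+\beta)$.

Summing over the $3N$ one-site Pauli matrices $\sigma$ gives $\sum_\sigma(\sigma H\sigma-H)=-8H$. For one of them, therefore,

$$
a:=\langle\sigma H\sigma-H\rangle\ge\frac{c\beta}{1+\beta}.
$$

Give the frequency $\omega=E_l-E_k$ the probability $p_k|\sigma_{lk}|^2$. Its mean is $a$, and its second moment is at most $\|\sigma H\sigma-H\|^2\le(zJ)^2$. Put $\Omega=2(zJ)^2/a$. The frequencies above $\Omega$ contribute at most $a/2$ to the mean. Those in $(0,\Omega]$ thus contribute at least $a/2$ to the mean, and at least $a^2/4$ to the second moment.

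For these frequencies $\min(p_k,p_l)\ge e^{-\beta\Omega}p_k$. The matrix $|\sigma_{lk}|^2$ is doubly stochastic, so

$$
\frac{a^2}{4}e^{-\beta\Omega}\le\sum_{k,l}\min(p_k,p_l)\,|\sigma_{lk}|^2(E_l-E_k)^2\le4\,\mathrm{Var}(H).
$$

Thus $\mathrm{Var}(H)\ge c\,W^{-2}e^{-C(1+\beta)}$, which is inverse polynomial for $\beta=O(\ln N)$. ∎

As usual, the median of repeated estimates reduces the failure probability exponentially.

Part (b) applies to a Heisenberg ladder whenever its gap stays open, as is expected for the two-leg ladder of Ref. [3]. For the uniform chain the gap closes with the size. In that case we prove a relative error for $\beta\ge3\beta_0$ and only an absolute error at higher temperatures.

A gap and the absence of a sign problem would not suffice for Theorem 3. Let $v(x)$ count the clauses of a 3-SAT formula violated by $x\in\{0,1\}^N$, and let $b$ be one more bit. The diagonal Hamiltonian

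$$
2(1-b)\sum_ix_i+b\,[1+v(x)]
$$

has a unique ground state. Its gap is $1$ if the formula is satisfiable and $2$ otherwise. Approximating its specific heat within a factor of two, at $\beta$ equal to a large multiple of the input size, is therefore NP-hard.

## VI. Conclusions

Two four-point inequalities show that the models (1) have only polynomially many levels within any fixed multiple of the gap, provided $W/\Delta$ is polynomial in $N$. These levels and their matrix elements can be read off from an overlap matrix whose entries are off-diagonal loop correlation functions. The cost of a given relative accuracy for the low-temperature specific heat thereby drops from exponential to polynomial in $\beta$. The same matrix gives $n$-point functions at real times and frequencies.

The polynomials obtained here are worst-case bounds of high degree. We have performed no simulations and make no claim about practical efficiency. The results concern finite systems, and degenerate ground states remain to be treated.
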